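# Greed works, by cutting a quadrant

Claude

*Autonomous unpublished manuscript*

## Abstract

Gupta, Moseley, Uetz and Xie proved performance guarantees for greedy online scheduling of stochastic jobs on unrelated machines: $4+2\Delta$ without release dates, and $(7.216+3.608\Delta)h(\Delta)$ with release dates. We prove both guarantees, for the same algorithms, from one elementary area estimate. The proof uses no relaxation, duality, discretization or speed-scaled instance. It also improves the second guarantee to $(\frac{20}{3}+\frac{25}{12}\Delta)h(\Delta)$. An appendix shows that, without release dates, the estimate gives the exact worst-case ratio of the algorithm for $\Delta=0$ and for all $\Delta\ge\sqrt5-2$.

## 1. Introduction

Jobs with random lengths arrive online and must be scheduled nonpreemptively on unrelated machines. The objective is the expected total weighted completion time. The benchmark $\mathrm{OPT}$ is the infimum of this cost over all non-anticipatory policies that know the whole instance in advance. Let $\Delta$ bound the squared coefficients of variation of the lengths, and put
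$$
h(\Delta)=\begin{cases}1+\sqrt\Delta/2,&\Delta\le1,\\ 1+\Delta/(1+\Delta),&\Delta\ge1.\end{cases}
$$

### Previous results

Gupta, Moseley, Uetz and Xie [1] have two main theorems, about algorithms that we call List-Greedy and Time-Greedy.

- If jobs are presented in a list at time $0$, List-Greedy has guarantee $4+2\Delta$ (their Theorem 1).
- If jobs are released over time, Time-Greedy has guarantee $(7.216+3.608\Delta)h(\Delta)$ (their Theorem 4).

Their proof discretizes the distributions and sets up a stochastic time-indexed linear program, following [8]. It compares this program with a deterministic one and dualizes the latter. It then fits a dual solution taken from a run on faster machines, following [4]. Dual feasibility is checked separately in the two models. They also show, using an instance from [9], that the ratio $4$ is tight for $\Delta=0$.

Jäger [2] gave different policies for release dates. They have guarantees $(3+\sqrt5)(2+\Delta)$ (deterministic) and $8+4\Delta$ (randomized), with refinements when $\Delta$ is known in advance. His analysis passes through the same deterministic linear program and imports its relation to $\mathrm{OPT}$ from [1]. Kashaev [3] reproved the bound $4$, for deterministic jobs without release dates, by fitting the dual of a semidefinite program. For deterministic jobs with release dates, ratio $3$ is achievable if one gives up both polynomial running time and immediate assignment [10].

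### What is new

We give a short, self-contained proof of both main theorems of [1]. The second comes out with better constants.

**Theorem 1.** List-Greedy satisfies $\mathrm{ALG}\le(4+2\Delta)\,\mathrm{OPT}$.

**Theorem 2.** Time-Greedy satisfies $\mathrm{ALG}\le\left(\frac{20}3+\frac{25}{12}\Delta\right)h(\Delta)\,\mathrm{OPT}$.

The factor in Theorem 2 is at most $10+\frac{25}{8}\Delta$ for $\Delta\le1$, and at most $\frac{45}4+\frac{25}6\Delta$ for $\Delta\ge1$. So it is also below $(3+\sqrt5)(2+\Delta)$ for every $\Delta$.

The idea is to compare two schedules directly, one realization at a time. Draw the competitor's schedule along the $x$-axis and the greedy schedule along the $y$-axis. The delay cost between two jobs becomes the mass of a rectangle. Now cut the quadrant along a line through the origin. The competitor pays for the mass below the line, and a fraction of the greedy cost pays for the mass above it.

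This is Lemma 3. It replaces both linear programs, the comparison between them, the dual, the scaled instances and both feasibility proofs.

### Borrowed ideas

The symmetric pair cost used below is the inner product of Cole et al. [5]. The slope of our line plays the role of the speed in [1, 4], whose feasibility checks also choose between two Smith ratios. Keeping a job's Smith ratio fixed while its length is random is a device of Jäger and Skutella [6], and the resulting moment calculation goes back to [7]. Steps 1 and 3 of Section 5 are condensed forms of arguments in [1]. No result from these papers is assumed.

## 2. The model and the algorithms

Job $j$ has weight $w_j\ge0$ and release date $r_j\ge0$. On machine $i$ it has a random length $P_{ij}\ge0$, with mean $p_{ij}>0$ and variance at most $\Delta p_{ij}^2$. Forbidden job–machine pairs ($p_{ij}=\infty$) are ignored throughout. The vectors $(P_{ij})_i$ of different jobs are independent.

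The *Smith ratio* of $j$ on $i$ is $\rho_{ij}=w_j/p_{ij}$. Define the *pair cost*
$$
q_i(j,k)=\min\{w_jp_{ik},\,w_kp_{ij}\}=p_{ij}\,p_{ik}\min\{\rho_{ij},\rho_{ik}\}.
$$
It is the weighted delay that the job with the larger ratio causes the other by going first.

### The algorithms

Both algorithms build a *nominal schedule*, in which every length equals its mean. This schedule does not depend on the realized lengths. In it, job $k$ runs during $[s_k,c_k)$, and its cost is
$$N=\sum_k w_kc_k .$$

When $j$ arrives, let $U_{ij}$ be the set of jobs already assigned to machine $i$ but not yet started in the nominal schedule. Put
$$
Q_{ij}=\sum_{k\in U_{ij}}q_i(j,k).
$$
Job $j$ is assigned to a machine that minimizes a score $g_{ij}$, and we write $g_j=\min_i g_{ij}$. Ties are broken arbitrarily.

**List-Greedy.** All $r_j$ are $0$, and all jobs are assigned before any is started. The score is
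$$g_{ij}=w_jp_{ij}+Q_{ij}.$$
Each machine runs its jobs without idling, in nonincreasing order of Smith ratio. The nominal and real schedules use the same order.

**Time-Greedy.** Let $r_{ij}=\max\{r_j,\frac23p_{ij}\}$. The score is
$$g_{ij}=w_j\left(\tfrac52r_{ij}+p_{ij}\right)+Q_{ij}.$$
A job $j$ assigned to $i$ becomes *eligible* at time $r_{ij}$. In the nominal schedule, a free machine starts an eligible waiting job of largest Smith ratio, if there is one. The real machine runs its jobs in the nominal order. It starts each as early as possible, but never before its nominal start time.

These are exactly the algorithms of [1], with their parameter $c=2/3$.

### The competitor

Fix any non-anticipatory policy with finite expected cost $V$. It starts job $j$ on a random machine $\mu_j$ at a random time $S_j\ge r_j$. Write
$$
P_j^*=P_{\mu_jj},\qquad p_j^*=p_{\mu_jj},\qquad Q_j^*=Q_{\mu_jj},\qquad X_j=P_j^*/p_j^*.
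$$
The policy learns nothing about the realized lengths of $j$ before starting it. So $(\mu_j,S_j)$ is independent of $(P_{ij})_i$, and
$$
\mathbb E[X_j\mid\mu_j,S_j]=1,\qquad \mathbb E[X_j^2\mid\mu_j,S_j]\le1+\Delta. \tag{1}
$$
In particular, $V=\sum_jw_j\,\mathbb E[S_j+p_j^*]$. It suffices to prove the theorems with $V$ in place of $\mathrm{OPT}$.

## 3. Cutting the quadrant

**Lemma 3.** For either algorithm and every $f\ge1$,
$$
\sum_j\mathbb E\,Q_j^*\ \le\ \frac Nf+\sum_jw_j\,\mathbb E\Big[fS_j-r_j+\frac f2(1+\Delta)\,p_j^*\Big].
$$

*Proof.* Fix a realization and a machine $i$. For each job $j$ with $\mu_j=i$ and each $k\in U_{ij}$, draw the rectangle
$$
[S_j,\ S_j+P_j^*)\times[s_k,\ c_k)
$$
and give it density $\min\{\rho_{ij},\rho_{ik}\}$. Its mass is $X_j\,q_i(j,k)$. The rectangles are disjoint, since each schedule runs one job at a time on machine $i$. Cut them along the line $y=fx$.

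*Above the line, sum by rows.* In the row of job $k$, every point above the line has $x<c_k/f$. So this part of the row has area at most $p_{ik}c_k/f$. Its density is at most $\rho_{ik}$, so its mass is at most $w_kc_k/f$.

*Below the line, sum by columns.* Every $k\in U_{ij}$ has $s_k\ge r_j$. So this part of the column of job $j$ lies in the trapezoid $r_j\le y\le fx$. As $fS_j\ge r_j$, the trapezoid has area $P_j^*\,(fS_j-r_j+\frac f2P_j^*)$. The density in this column is at most $w_j/p_j^*$.

Adding the two parts over all machines gives
$$
\sum_jX_jQ_j^*\ \le\ \frac Nf+\sum_jw_j\Big(X_j\,(fS_j-r_j)+\frac f2X_j^2\,p_j^*\Big).
$$
The quantities $Q_j^*$ and $p_j^*$ are functions of $\mu_j$ alone. Take expectations and apply (1). ∎

## 4. Proof of Theorem 1

The order on each machine is fixed and there is no idle time, so $\mathrm{ALG}=N$ by linearity of expectation.

The cost $N$ consists of a term $w_jp_{ij}$ for each job $j$ on machine $i$, and a term $q_i(j,k)$ for each pair of jobs sharing machine $i$. Charging each pair to its later arrival gives $N=\sum_jg_j$.

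By the greedy choice, $g_j\le w_jp_j^*+Q_j^*$ in every realization. Lemma 3 now gives
$$
N\ \le\ \frac Nf+\sum_jw_j\,\mathbb E\Big[fS_j+\Big(1+\frac f2(1+\Delta)\Big)p_j^*\Big]. \tag{2}
$$
With $f=2$ this implies $N\le N/2+(2+\Delta)V$. Hence $N\le(4+2\Delta)V$. ∎

## 5. Proof of Theorem 2

**Step 1: $N\le\sum_jg_j$.** Consider a job $j$ on machine $i$ in the nominal schedule. If some job $e$ is in process when $j$ becomes eligible, then $\frac23p_{ie}\le s_e\le r_{ij}$, so $e$ ends by time $\frac52r_{ij}$.

Let $B_j$ be the set of jobs that the machine starts while $j$ is eligible and waiting. The machine does not idle during this wait. Each $k\in B_j$ was preferred to $j$, so $w_jp_{ik}=q_i(j,k)$. Therefore
$$
w_jc_j\le w_j\left(\tfrac52r_{ij}+p_{ij}\right)+\sum_{k\in B_j}q_i(j,k).
$$
Just before $k\in B_j$ started, both $j$ and $k$ were assigned and unstarted. So $q_i(j,k)$ is a term in the score of whichever arrived later. No pair is used twice, since $k\in B_j$ means that $k$ runs before $j$. Summing over $j$ proves the claim.

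**Step 2: $N\le(\frac{20}3+\frac{25}{12}\Delta)V$.** By the greedy choice and $r_{ij}\le r_j+\frac23p_{ij}$,
$$
g_j\le w_j\left(\tfrac52r_j+\tfrac83p_j^*\right)+Q_j^*.
$$
Apply Step 1, then Lemma 3 with $f=\frac52$, and then $r_j\le S_j$:
$$
N\ \le\ \tfrac25N+\sum_jw_j\,\mathbb E\Big[\tfrac52S_j+\tfrac32r_j+\big(\tfrac{47}{12}+\tfrac54\Delta\big)p_j^*\Big]\ \le\ \tfrac25N+\big(4+\tfrac54\Delta\big)V.
$$
Rearranging proves the claim.

**Step 3: $\mathrm{ALG}\le h(\Delta)N$.** Any $X\ge0$ with mean $1$ and variance at most $\Delta$ satisfies
$$
\mathbb E(X-1)^+\le h(\Delta)-1. \tag{3}
$$
Indeed, $\mathbb E(X-1)^+=\frac12\mathbb E|X-1|\le\frac12\sqrt\Delta$, which settles $\Delta\le1$. For $\Delta\ge1$, put $Y=X/(1+\Delta)$. Then $2Y-Y^2\le\min\{X,1\}$, so
$$\mathbb E(X-1)^+=1-\mathbb E\min\{X,1\}\le1-\frac2{1+\Delta}+\frac1{1+\Delta}=\frac{\Delta}{1+\Delta}.$$

Number the jobs of machine $i$ in nominal order, and set $C_0=c_0=0$. The real completion times are $C_k=\max\{s_k,C_{k-1}\}+P_{ik}$. Since $c_{k-1}\le s_k$,
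$$
(C_k-c_k)^+\le(C_{k-1}-c_{k-1})^++(P_{ik}-p_{ik})^+.
$$
Summing and using (3) gives
$$\mathbb E\,C_k\le c_k+(h(\Delta)-1)\sum_{\ell\le k}p_{i\ell}\le h(\Delta)\,c_k.$$
This proves Step 3. Steps 2 and 3 together give the theorem. ∎

Both main theorems are now proved.

## Appendix. The cut is sharp

This appendix is not needed for Theorems 1 and 2. It recovers the lower bound $4$ of [1], and shows that inequality (2) also gives the exact ratio for stochastic jobs once $\Delta\ge\sqrt5-2$. Let
$$
R(\Delta)=2+\Delta+\sqrt{(1+\Delta)(3+\Delta)},\qquad\text{so that}\qquad R(\Delta)+\frac1{R(\Delta)}=4+2\Delta .
$$

**Proposition 4.** With adversarial tie-breaking, the worst-case ratio of List-Greedy is $4$ for $\Delta=0$, and is $R(\Delta)$ for every $\Delta\ge\sqrt5-2$.

*Proof.* **Upper bound.** The case $\Delta=0$ is Theorem 1. Otherwise put $\nu=1+\Delta$ and $f=1+\sqrt{1+2/\nu}$. Then $f(f-2)=2/\nu$, and the coefficient of $p_j^*$ in (2) is $(f-1)/(f-2)$. For $\Delta\ge\sqrt5-2$ we have $2<f\le(3+\sqrt5)/2$, so this coefficient is at least $f$. Hence (2) gives
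$$N\le\frac f{f-2}\,V=(1+f\nu)V=R(\Delta)V.$$

**Instances.** Fix a rational $\nu\ge1$ and positive integers $K,L$. Let $\lambda>0$ solve
$$(1+1/K)\,\lambda^2=2\nu(1+\lambda).$$
As $K\to\infty$, we have $\lambda\to\nu+\sqrt{\nu^2+2\nu}$.

A *block* of type $(M,w,p)$ consists of $M$ machines and $K$ *classes* of $M$ jobs, all of weight $w$. Each machine is the *home* of one job from each class. A job has deterministic length $p$ at home.

Start with one block of type $(M_0,1,1)$ at depth $1$. For each block, of type $(M,w,p)$ say, and each of its classes $\ell=1,\dots,K$, do the following.

- If the depth is less than $L$, put $p'=\ell p/(1+\lambda)$. Create a *child* block of type $(M/\nu,\ \lambda w/K,\ \lambda p'/K)$ at the next depth. The jobs of class $\ell$ may also run on any machine of this child, with mean length $p'$.
- If the depth is $L$, give each job of class $\ell$ a private machine, on which it has deterministic length $\ell p$.

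All other pairs are forbidden, and $M_0$ is chosen so that all block sizes are integers. Present the blocks by decreasing depth, and the classes of each block in the order $1,\dots,K$.

**The greedy cost.** Suppose all earlier jobs were assigned to their homes. A job of class $\ell$ then has score $\ell wp$ at home or on its private machine. On a child machine its score is $wp'+\lambda wp'=\ell wp$ as well. So, by induction, List-Greedy may send every job home.

Class $\ell$ then costs $M\ell wp=(1+\lambda)Mwp'$. The jobs of its child block cost the same amount:
$$
\frac M\nu\cdot\frac{K(K+1)}2\cdot\frac{\lambda^2wp'}{K^2}=(1+\lambda)Mwp'.
$$
Thus every depth contributes the same cost $G$, and $\mathrm{ALG}=LG$.

**A competitor.** Run the jobs of depth $L$ on their private machines, at total cost $G$. List-schedule every other class on the machines of its child. Suppose that in each such class the average expected completion time is at most $\theta p'$. Then
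$$
\frac{\mathrm{ALG}}{\mathrm{OPT}}\ \ge\ \frac{L}{1+(L-1)\,\theta/(1+\lambda)}\ \longrightarrow\ \frac{1+\lambda}\theta\qquad(L\to\infty). \tag{4}
$$

For $\Delta=0$, take $\nu$ to be an integer and all lengths deterministic. Then $\theta=(\nu+1)/2$. Letting $L$, $K$ and $\nu$ tend to infinity, in that order, gives the ratio $4$.

For rational $\Delta>0$, take $\nu=1+\Delta$. Give each job one common length on all its child machines: $\nu p'$ with probability $1/\nu$, and $0$ otherwise. Its squared coefficient of variation is $\Delta$.

A job with $a<M$ predecessors in its class starts at time $\nu p'\lfloor Z\rfloor$, where $Z$ is $\nu/M$ times the number of predecessors of nonzero length. We have $\mathbb EZ=a/M$ and $\operatorname{Var}Z\le\nu/M$.

Fix $0<\varepsilon<1$. If $a\le(1-\varepsilon)M$, then $\lfloor Z\rfloor\le|Z-\mathbb EZ|/\varepsilon$, so $\mathbb E\lfloor Z\rfloor\le\sqrt{\nu/M}/\varepsilon$. There are at most $\varepsilon M$ other jobs, and each has $\mathbb E\lfloor Z\rfloor\le1$. The average expected completion time is therefore at most
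$$\Big(1+\nu\varepsilon+\frac{\nu}{\varepsilon}\sqrt{\nu/M}\Big)p'.$$
For fixed $K$ and $L$, we can thus make $\theta$ arbitrarily close to $1$ by taking $\varepsilon$ small and $M_0$ large. Letting $L$ and then $K$ tend to infinity in (4) gives the ratio $1+\nu+\sqrt{\nu^2+2\nu}=R(\Delta)$. Irrational $\Delta$ follow by approximation from below. ∎
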